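\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\zs}{z_\ast}
\newcommand{\Oi}{O(\e^\infty)}
\newcommand{\ul}{\underline u}
\newcommand{\ou}{\overline u}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\title{The infinitesimal model with ill-prepared data: Gaussian asymptotics and their lifespan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for the infinitesimal model with small variance, in any dimension, for a smooth mortality rate $m$ that tends to infinity. If the initial data converge weakly to a Dirac mass at $z_0$ and $m(z_0)<1+\min m$, the Hopf--Cole transform of the solution has a complete asymptotic expansion near the dominant trait, uniformly for times bounded away from zero. The threshold is sharp. Beyond it, for data with Gaussian tails, we identify the large deviations of the solution and the time at which exponential concentration along the gradient flow of $m$ ends. This time is explicit when the population starts at a critical point. For uniformly convex $m$ with bounded Hessian, the data need not be concentrated.
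\end{abstract}
\maketitle

\section{Introduction}
This paper is devoted to the Cauchy problem
\begin{equation}\label{P}\tag{$P_tf_\e$}
\e^2\p_tf_\e+m(z)f_\e=\B_\e(f_\e),\quad t>0,\ z\in\R^d,\qquad f_\e(0)=f_\e^0,
\end{equation}
where $\B_\e(f)=B(f,f)/\int f$ and
\[
B(f,g)(z)=\iint\Gamma_\e\Big(z-\frac{z_1+z_2}2\Big)f(dz_1)\,g(dz_2),\qquad \Gamma_\e(z)=(\pi\e^2)^{-d/2}e^{-|z|^2/\e^2}.
\]
The unknown is the distribution of a trait $z$ in a sexual population with mortality rate $m$. The operator $\B_\e$ is Fisher's infinitesimal operator \cite{Fisher,BEV}: the trait of a child is the mean of those of its parents plus a Gaussian noise. For small $\e$, the population is expected to resemble $G_\e(x)=(2\pi\e^2)^{-d/2}e^{-|x|^2/2\e^2}$, centred on the gradient flow
\[
\dot\zs=-\nabla m(\zs),\qquad \zs(0)=z_0 .
\]

Calvez, Garnier and Patout \cite{CGP} built stationary solutions of this shape by a Hopf--Cole transform, following the formal analysis of \cite{Gar}. Their profile involves
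\[
M(\zeta,x)=1+m(\zeta+x)-m(\zeta)-\nabla m(\zeta)\cdot x,\qquad V^\ast(\zeta,x)=\sum_{k\ge0}2^k\log M(\zeta,2^{-k}x).
\]
For $d=1$, Patout \cite{Pat} proved that the logarithmic correction to the Gaussian stays within $O(\e^2)$ of $V^\ast$ plus an explicit affine function, for all times. His data are well prepared: they satisfy the same estimate, in a weighted $C^3$ norm. He also assumes growth conditions on $m$, convergence of $\zs$ to a nondegenerate minimum, and
\begin{equation}\label{Mpos}
\inf_{t\ge0,\ x}M(\zs(t),x)>0 .
\end{equation}
In a simulation where \eqref{Mpos} fails, he observed the population jump to a distant optimum.

Guerand, Hillairet and Mirrahimi \cite{GHM} replaced \eqref{Mpos} by $m(\zs)<1+\inf m$. For $d=1$, locally convex $m$ of polynomial growth, and data concentrated at scale $\e$ in the sense of moments, they obtained a Gaussian approximation in Wasserstein distance with error $\e^{1-\delta}$. Hillairet and Mirrahimi \cite{HM} constructed steady states near extrema satisfying the same inequality, proved the local stability of those at minima, and showed that concentrated steady states need this condition. Local stability of Dirac masses for $\e=0$ is studied in \cite{FT}. For discrete generations and convex selection, convergence to equilibrium is proved in \cite{CLP,CPS,KMP}.

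We address three questions left open by these works. Does the Hopf--Cole description attract general data? Under what condition does it hold? When does the jump occur?

\begin{ass}
The function $m$ is $C^\infty$ and tends to $+\infty$ at infinity. Without loss of generality, $\min m=0$. The datum $f_\e^0$ is a probability measure.
\end{ass}

Since $\B_\e$ is Lipschitz in total variation on nonnegative measures, \eqref{P} has a unique global solution of the form
\begin{equation}\label{duh}
f_\e(t)=e^{-tm/\e^2}f_\e^0+f_\e^b(t),\qquad f_\e^b(t)=\frac1{\e^2}\int_0^te^{-(t-s)m/\e^2}\B_\e(f_\e(s))\,ds .
\end{equation}
The first term is explicit and need not have a density. The second, which counts the individuals born after time $0$, is smooth and positive. Put $\rho_\e=\int f_\e$, $n_\e=f_\e/\rho_\e$ and $n_\e^b=f_\e^b/\rho_\e$. Fix a sufficiently large ball $\Omega$, and let $\varrho_\e(t)$ and $\zeta_\e(t)$ be the mass and the mean of $f_\e(t)$ restricted to $\Omega$. The Hopf--Cole transform $U_\e$ is defined by
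\[
n_\e^b(t,\zeta_\e(t)+x)=G_\e(x)\,e^{-U_\e(t,x)} .
\]
In Section~\ref{s:prel} we construct smooth functions $\U_j(\zeta,x)$, $F_j(\zeta)$ and $\Lambda_j(\zeta)$, which depend only on $m$. The first ones are
\begin{equation}\label{first}
\U_0=V^\ast,\quad F_0=-\nabla m,\quad F_1=2D^2m\,\nabla m-\tfrac12\nabla\Delta m,\quad \Lambda_0=1-m,\quad\Lambda_1=-\tfrac12\Delta m .
\end{equation}

\begin{definition}[Gaussian expansion]
The solutions have a Gaussian expansion on $I\times B_{r_0}$ if, for all integers $J$ and $k$, uniformly in $t\in I$,
\begin{gather*}
\Big\|U_\e(t,\cdot)-\sum_{j<J}\e^{2j}\U_j(\zeta_\e(t),\cdot)\Big\|_{C^k(B_{r_0})}=O(\e^{2J}),\\
\big(\dot\zeta_\e,\ \e^2\dot\varrho_\e/\varrho_\e\big)=\sum_{j<J}\e^{2j}(F_j,\Lambda_j)(\zeta_\e)+O(\e^{2J}).
\end{gather*}
We say that $n_\e$ follows $\zs$ on $(0,T)$ if, along some sequence $\e\to0$, $n_\e(t)$ converges narrowly to $\delta_{\zs(t)}$ for almost every $t\in(0,T)$.
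\end{definition}

A Gaussian expansion implies that $n_\e(t)$ is within $O(\e^2)$ of $G_\e(\cdot-\zeta_\e(t))$ in total variation. Substituting $\zeta_\e=\zs-\e^2q$ in the equation for $\zeta_\e$ gives, at leading order, the equation for $q^\ast$ in \cite{Pat}.

\begin{thm}[Ill-prepared data]\label{t1}
Suppose that $f_\e^0\to\delta_{z_0}$ narrowly and $m(z_0)<1$. For every $t_0>0$ there is $r_0>0$ such that the solutions have a Gaussian expansion on $[t_0,\infty)\times B_{r_0}$. Moreover, for every $T<\infty$,
\[
\sup_{t\le T}|\zeta_\e(t)-\zs(t)|\le C\Big(\e^2+|\zeta_\e(0)-z_0|+\int\min(|z-z_0|^2,1)\,f_\e^0(dz)\Big).
\]
One may take $T=\infty$ if $\zs$ converges to a nondegenerate local minimum.

If $m(z_0)>1$, there are data converging to $\delta_{z_0}$ for which $n_\e$ follows $\zs$ on no interval $(0,T)$.
\end{thm}

Above the threshold, the tails of the data therefore matter. We consider data such that
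\begin{equation}\label{G}
\limsup_{\e\to0}\e^2\log f_\e^0(|z-z_0|\ge r)\le-r^2/2\qquad\text{for all }r>0 .
\end{equation}
They include $\delta_{z_0}$ and the data of \cite{Pat}. Set
\begin{gather*}
a(t,z)=1+m(z)-m(\zs(t)),\qquad g(t,z)=\tfrac12|z-\zs(t)|^2,\\
\T\varphi(z)=\inf_{z_1,z_2}\Big\{\Big|z-\frac{z_1+z_2}2\Big|^2+\varphi(z_1)+\varphi(z_2)\Big\},
\end{gather*}
and define
\begin{equation}\label{uk}
u_0=g,\qquad u_{k+1}(t,z)=\inf_{0\le s\le t}\Big\{\int_s^ta(s',z)\,ds'+\T[u_k(s,\cdot)](z)\Big\}.
\end{equation}
This sequence decreases to a limit $u\in[-\infty,\infty)$. We attach two times to it, which depend only on $m$ and $z_0$:
\begin{gather*}
T_\ast=\sup\Big\{T:\ \inf_{t\le T,\ |z-\zs(t)|\ge r}u(t,z)>0\text{ for all }r>0\Big\},\\
T^\ast=\inf\{t:\ u(t,z)<0\text{ for some }z\}.
\end{gather*}
Exponential concentration up to time $T$ is the property
\begin{equation}\label{CT}\tag{$C_T$}
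\limsup_{\e\to0}\ \e^2\log\sup_{t\le T}n_\e(t,|z-\zs(t)|\ge r)<0\qquad\text{for all }r>0 .
\end{equation}

\begin{thm}[Lifespan]\label{t2}
For every $z_0\in\R^d$ one has $0<T_\ast\le T^\ast\le\infty$, and the following holds.
\begin{enumerate}
\item Assume \eqref{G} and let $0<t_0<T<T_\ast$. Then \eqref{CT} holds, and the solutions have a Gaussian expansion on $[t_0,T]\times B_{r_0}$ for some $r_0>0$. Moreover $-\e^2\log n_\e^b\to u$ locally uniformly on $(0,T_\ast)\times\R^d$.
\item For any data, \eqref{CT} implies $T\le T_\ast$. If $n_\e$ follows $\zs$ on $(0,T)$, then $T\le T^\ast$.
\item If $\nabla m(z_0)=0$, then, with $\inf\emptyset=\infty$,
\begin{equation}\label{jump}
T_\ast=T^\ast=\inf_{z:\ m(z)<m(z_0)-1}\ \frac{|z-z_0|^2}{2\,(m(z_0)-1-m(z))}.
\end{equation}
\end{enumerate}
\end{thm}

If $m(\zs(T))<1$ for some $T<T_\ast$, Theorem~\ref{t1} takes over at time $T$. The next result identifies the role of \eqref{Mpos}: it governs the shape of the tails.

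\begin{thm}[Expansion on all bounded sets]\label{t3}
Assume \eqref{G}. If \eqref{Mpos} holds and $\zs$ converges to a nondegenerate local minimum, the solutions have a Gaussian expansion on $[t_0,\infty)\times B_{r_0}$ for all $t_0,r_0>0$. Conversely, if $M(\zs(t),x)<0$ for some $t<T_\ast$ and some $x$, then $\e^2U_\e$ has a negative limit at some point.
\end{thm}

Finally, for convex mortality, concentration need not be assumed.

\begin{thm}[Data without concentration]\label{t4}
Suppose that $\kappa I\le D^2m\le KI$ with $\kappa>0$, and that $\int m\,f_\e^0\le E_0$. For every $t_0>\log_+(E_0)/2\kappa$ there is $r_0>0$ such that the solutions have a Gaussian expansion on $[t_0,\infty)\times B_{r_0}$. If $f_\e^0$ does not depend on $\e$ and its support contains the minimizer of $m$, every $t_0>0$ is allowed.
\end{thm}

The limits of these statements, and the points on which they do not contain \cite{Pat,GHM}, are listed in Section~\ref{s:disc}.

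\section{Heuristics and method of proof}
The Gaussian is invariant because, with $Q(y_1,y_2)=\frac34(|y_1|^2+|y_2|^2)+\frac12y_1\cdot y_2$,
\begin{equation}\label{Q}
\Big|x-\frac{x_1+x_2}2\Big|^2+\frac{|x_1|^2}2+\frac{|x_2|^2}2=\frac{|x|^2}2+Q\Big(x_1-\frac x2,\ x_2-\frac x2\Big).
\end{equation}
Thus an individual at distance $x$ from the centre has parents near $x/2$, and information travels outwards by doublings. The estimates of \cite{CGP,Pat} exploit this on the derivatives of $U_\e$, which requires prepared data. We use exponentially weighted $L^1$ norms instead. We start from a contraction at scale $\e$ and double the weight $O(\log\frac1\e)$ times. This loses a power of $\e$, which is harmless because we compare with an approximate solution of infinite order.

For the tails, write formally $n_\e\approx e^{-u/\e^2}$. Survival gives $\p_tu\le a$, and reproduction gives $u\le\T u$. Formula \eqref{uk} selects the cheapest pedigree. The Gaussian rate $g$ satisfies $\T g=g$, and
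\begin{equation}\label{aM}
a-\p_tg=M(\zs,z-\zs).
\end{equation}
So $g$ is the true rate when $M\ge0$. Otherwise a heavier tail develops. It does not affect the bulk until $u$ vanishes at a second point.

Several ideas are borrowed. The series $V^\ast$ and the form $Q$ come from \cite{Gar,CGP}, and the minimization defining $\T$ appears formally in \cite{Gar}. Moment equations are the basis of \cite{GHM,FT}. Contraction of $\B_\e$ at fixed mean is used in \cite{Raoul,GHM} with Wasserstein distances; we use Zolotarev's metric \cite{Zol}. Pedigrees are used in \cite{CLP}, the Fourier transform in \cite{FT}, and half-relaxed limits go back to \cite{BP}.

Section~\ref{s:prel} builds the approximate solution. Sections~\ref{s:conc} and \ref{s:stab} prove concentration and stability on a short time interval. The theorems are proved in Sections~\ref{s:t1}--\ref{s:t4}.

\section*{Index of notations}
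\begin{tabular}{@{}ll}
$\tau$, $'$ & the fast time $t/\e^2$, and the derivative $\e^2\p_t$\\
$\K$ & a compact sublevel set of $m$, whose unit neighbourhood lies in $\Omega$\\
$\mu$, $\zeta$, $v$ & the normalized restriction of $n$ to $\Omega$, its mean and its variance\\
$x$, $G$ & $z-\zeta$ and $G_\e(z-\zeta)$, unless stated otherwise\\
$\av\cdot$ & average with respect to $n$\\
$\Xi$ & a random vector with density $\Gamma_\e$\\
$\Oi$ & a quantity that is $O(\e^N)$ for every $N$
\end{tabular}

\medskip\noindent
We drop the index $\e$ on the solution, and $\e$ is always assumed small enough. We take $\K=\{m\le m(z_0)+1\}$, or $\K=\{m\le2\}$ for Theorem~\ref{t4}.

\section{Preliminary results}\label{s:prel}
\subsection{The approximate solution}
We look for $P_\zeta(z)=G_\e(x)e^{-\U(\zeta,x)}$, with mass $1$ and mean $\zeta$, such that
\begin{equation}\label{res}
\mathcal R:=\e^2F\cdot\nabla_\zeta P+(m+\Lambda)P-B(P,P)
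\end{equation}
vanishes to all orders. Here $\nabla_\zeta P$ is taken at fixed $z$. By \eqref{Q}, the equation and the constraints read
\begin{gather*}
F\cdot x+\e^2F\cdot(\nabla_x-\nabla_\zeta)\U+m(\zeta+x)+\Lambda=\Ex\,e^{\U(x)-\U(x/2+\e Y_1)-\U(x/2+\e Y_2)},\\
\Ex\,e^{-\U(\e Y)}=1,\qquad\Ex\,\big(\nabla_x\U\,e^{-\U}\big)(\e Y)=0,
\end{gather*}
where $Y$ is a standard Gaussian and $(Y_1,Y_2)$ has density proportional to $e^{-Q}$. Only even powers of $\e$ appear in the Taylor expansions. We insert $(\U,F,\Lambda)=\sum\e^{2j}(\U_j,F_j,\Lambda_j)$, on the open set of $(\zeta,x)$ such that $M(\zeta,sx)>0$ for all $s\in[0,1]$.

If $h(\zeta,x)$ is smooth and vanishes to second order at $x=0$, then $V=\sum_{k\ge0}2^kh(\zeta,2^{-k}x)$ converges with all its derivatives, vanishes to second order, and solves $V(x)-2V(x/2)=h(x)$. Taking $h=\log M$ solves the order zero, with the values \eqref{first}.

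At order $j\ge1$, write $\U_j=\alpha_j+\beta_j\cdot x+V_j$, with $V_j$ vanishing to second order. The constraints determine $\alpha_j$ and $\beta_j$ from the lower orders. The equation becomes
\[
V_j(x)-2V_j(x/2)=\alpha_j+\frac{\Lambda_j+F_j\cdot x+S_j(\zeta,x)}{M(\zeta,x)},
\]
where $S_j$ is smooth and known. Since $M(\zeta,0)=1$, exactly one pair $(\Lambda_j,F_j)$ makes the right side vanish to second order. This determines $V_j$.

Integrating \eqref{res} against $1$ and $x$ gives $\Lambda=1-\int mP$ and $\e^2F=-\int x\,(m-m(\zeta))P$, as formal series. Gaussian integration by parts and $D^2_xV^\ast(\zeta,0)=2D^2m(\zeta)$ then give $\Lambda_1$ and $F_1$.

By Borel's lemma there are smooth $\U^\e,F^\e,\Lambda^\e$ with these expansions. Let $\zeta$ range over a compact set, and let $R_1$ be such that $M(\zeta,x)>0$ for $|x|\le2R_1$. We multiply $\U^\e$ by a cutoff in $x$, equal to $1$ on $B_{R_1}$ and supported in $B_{2R_1}$. After an affine correction of size $\Oi$ inside the cutoff, $P=P_\zeta$ has exactly mass $1$ and mean $\zeta$. Its variance is $d\e^2+O(\e^4)$, and
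\begin{equation}\label{Pprop}
C^{-1}G\le P\le CG,\qquad|\nabla_\zeta P|\le C(1+|x|/\e^2)G,\qquad\p_z^\alpha\mathcal R=\Oi G\ \text{ for }|x|\le R_1 .
\end{equation}

\subsection{Two elementary bounds}
Since $\rho'/\rho=1-\av m$ almost everywhere, \eqref{duh} gives
\begin{equation}\label{surv}
n(t)\ge\exp\Big(-\frac1{\e^2}\int_s^t\big(1+m-\av m(s')\big)ds'\Big)\,n(s),\qquad s\le t,
\end{equation}
and the same inequality for $n^b$.

\begin{lem}[Pointwise bound]\label{harn}
For $t$ and $z$ in bounded sets, $|\p^\alpha n^b(t,z)|\le C\e^{-2d-2|\alpha|}\,n^b(t,B(z,\e^2))$.
\end{lem}
\begin{proof}
The function $n^b(t,\cdot)$ is a positive superposition of the functions $\psi=e^{-sm/\e^2}\Gamma_\e(\cdot-p)$, with $s\le t$ and $p\in\R^d$. We have $|\p^\alpha\psi(z)|\le C\e^{-2|\alpha|}(1+|z-p|)^{|\alpha|}\psi(z)$. For $|w|\le1$ we have $\psi(z+\e^2w)\ge c\,\psi(z)e^{-2w\cdot(z-p)}$. The average of this over $w$ is at least $c\,\psi(z)e^{|z-p|}$.
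\end{proof}

\section{Concentration on a short time interval}\label{s:conc}
Fix $\eta\in(0,\frac12]$ and $\gamma>0$. Given $z_c\in\K$, put $y=z-z_c$. We work on an interval $[0,t']$ on which, for almost every $t$,
\begin{equation}\label{H}\tag{H}
n\big(t,\{m<m(z_c)-1+\eta\}\big)\le e^{-\gamma/\e^2}.
\end{equation}
This holds trivially if $m(z_c)\le1-\eta$. In this section and the next, constants may depend on $\eta$, $\gamma$ and a small radius $r\le\frac14$, but not on $z_c$, $t'$ or the solution.

\begin{lem}[Tails]\label{tail}
For every small $r$ there are $\delta,c,C>0$ such that, if \eqref{H} and $n(|y|>r)\le\delta$ hold on $[0,t']$, then on this interval
\begin{equation}\label{theta}
n(|y|>3r)\le C\theta,\qquad\theta:=\theta_0e^{-c\tau}+e^{-c/\e^2},\qquad\theta_0:=n(0,|y|>2r).
\end{equation}
\end{lem}
\begin{proof}
Choose $R\ge1$ such that $m\ge m(z_c)+2$ for $|y|\ge R$, and $k$ such that $(7/8)^k\le\eta/32$. With $c=\min(\gamma/2,r^2/8,\eta/8)$, define
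\begin{gather*}
s(y)=\frac{(|y|-2r)_+}\e,\qquad w(y)=\max\Big(1,\frac{\min(|y|,R)}r\Big)^k,\qquad N(\tau)=\min\Big(\frac{\eta\tau}8+\log\frac1{\theta_0},\ \frac c{\e^2}\Big),\\
W=\min\big(e^{s^2/4},\,e^Nw\big),\qquad L=\av W .
\end{gather*}
Then $W=1$ for $|y|\le2r$, $W=e^Nw\ge e^N$ for $|y|\ge3r$, and $W=\max W$ for $|y|\ge R$. Also $\p_\tau W\le\eta W/8$ and $L(0)\le1+(R/r)^k$. It suffices to bound $L$. We use the equation $n'=\B_\e n-(1+m-\av m)n$.

\emph{Deaths.} Let $\tilde m=m$ for $|y|<R$, and $\tilde m=m(z_c)+2$ otherwise. Since $W\ge L$ where $m\neq\tilde m$, and $m\ge\tilde m$, we have $\av{(m-\av m)W}\ge\av{(\tilde m-\av{\tilde m})W}$. For small $r$ and $\delta$, $\av{\tilde m}\le m(z_c)+\eta/8$. The set in \eqref{H} contributes at most $Ce^{N-\gamma/\e^2}\le1$ in absolute value. Hence
\[
\av{(1+m-\av m)W}\ge\tfrac{7\eta}8L+2\av{W1_{|y|\ge R}}-1 .
\]

\emph{Births.} Let $y=(y_1+y_2)/2+\Xi$, with $y_1,y_2$ drawn independently from $n$. By convexity, $s(y)\le(s(y_1)+s(y_2))/2+|\Xi|/\e$, so that
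\[
s(y)^2\le\tfrac34\big(s(y_1)^2+s(y_2)^2\big)+3|\Xi|^2/\e^2 .
\]
The pairs for which $W=e^{s^2/4}$ at both parents thus contribute to $\Ex W(y)$ at most
\[
2^d\av{W^{3/4}}^2\le2^d(1+\delta^{1/4}L^{3/4})^2,
\]
by H\"older's inequality. In the other pairs, one parent, say $y_1$, has $W(y_1)=e^Nw(y_1)$ and $|y_1|>2r$. We then use $W(y)\le e^Nw(y)$. If $|y_1|\ge R$, then $w(y)\le w(y_1)$. If $|y_1|<R$, then $|y|\le\frac78|y_1|$ unless $|y_2|>r$ or $|\Xi|>r/4$. In this case, for small $\delta$,
\[
\Ex[w(y)\mid y_1]\le(7/8)^kw(y_1)+(R/r)^k(\delta+o(1))\le\tfrac\eta{16}w(y_1).
\]
These pairs contribute at most $\frac\eta8L+2\av{W1_{|y|\ge R}}$.

Altogether, $L'\le1+2^{d+1}(1+\delta^{1/2}L^{3/2})-\eta L/2$. Let $L_1=\max(1+(R/r)^k,2^{d+4}/\eta)$ and take $\delta\le L_1^{-3}$. The right side is negative at $L=L_1$, so $L\le L_1$.
\end{proof}

Let $m_c=m$ for $|y|\le3r$ and $m_c=m(z_c)$ elsewhere. Put $b=1+m_c-\int m_c\,\mu$. Then $|b-1|\le C_0r$, with $C_0$ independent of $r$. We always take $C_0r\le\frac14$.

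\begin{lem}[Mean and variance]\label{mom}
For every small $r$ there are $\sigma_0,t_1>0$ with the following property. Suppose that $\sigma:=\int\min(|y|^2,1)\,n(0)\le\sigma_0$, and that \eqref{H} holds on $[0,t']$ with $t'\le t_1$. Then on this interval \eqref{theta} holds, $|\zeta-z_c|\le r$, and
\begin{gather}
\mu'=B(\mu,\mu)-b\mu+E,\qquad\int(1+|y|^2)|E|\le C\theta,\qquad\frac{\varrho'}\varrho=1-\int m_c\,\mu+O(\theta),\label{mu}\\
v\le2d\e^2+C\big(\sigma e^{-c\tau}+e^{-c/\e^2}\big),\qquad|\zeta'|\le C(v+\theta).\label{v}
\end{gather}
\end{lem}
\begin{proof}
Lemma~\ref{tail} applies as long as $n(|y|>r)\le\delta$, which holds strictly at time $0$ if $\sigma_0$ is small. We have
\[
\mu'=\frac{1_\Omega\,\B_\e n}{n(\Omega)}-m\mu-\frac{\varrho'}\varrho\mu,\qquad\frac{\varrho'}\varrho=\frac{\B_\e n(\Omega)}{n(\Omega)}-\int m\,\mu .
\]
Both $n-\mu$ and $(m-m_c)\mu$ are $O(\theta)$ in total variation. A child outside $\Omega$ has a parent with $|y|>3r$, or else $|\Xi|\ge r$. This gives \eqref{mu}, after decreasing $c$.

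Testing \eqref{mu} with $x$ and $|x|^2$ yields
\[
\zeta'=-\int x\,(m-m(\zeta))\,\mu+O(\theta),\qquad v'\le-\frac v4+\frac{d\e^2}2+C\theta .
\]
Since $v(0)+\theta_0\le C\sigma$, we obtain \eqref{v}. Hence $|\zeta-z_c|\le C(\sqrt\sigma+t_1)$. Chebyshev's inequality now gives $n(|y|>r)\le C(\sigma+t_1^2+\e^2)\le\delta/2$ if $\sigma_0$ and $t_1$ are small. The continuity argument closes.
\end{proof}

\section{Linearization and stability}\label{s:stab}
We keep the assumptions of Lemma~\ref{mom}, with $4r\le R_1$. The measure $\nu=\mu-P_\zeta$ has zero mass and zero first moment.

\subsection{Stability in total variation}
\begin{prop}\label{core}
If $r$ is small enough, then $\int_0^{t'}|\dot\zeta-F^\e(\zeta)|\,dt\le C(\sigma+\e^2)$. Moreover, for every $t_2>0$, uniformly on $[t_2,t']$,
\begin{equation}\label{slave}
\int|\nu|+|\dot\zeta-F^\e(\zeta)|+|\varrho'/\varrho-\Lambda^\e(\zeta)|=\Oi .
\end{equation}
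\end{prop}
\begin{proof}
Let $\mathcal R_c$ be the residual \eqref{res} with $m_c$ in place of $m$. It is $\Oi G$ for $|y|\le3r$. Elsewhere, $|x|\ge2r$ and $|\mathcal R_c|\le C(1+|x|)G$. With $\beta=1-\int m_c\,\mu-\Lambda^\e$, we have
\begin{equation}\label{nu}
\nu'=B(\mu+P,\nu)-b\nu-\beta P-(\zeta'-\e^2F^\e)\cdot\nabla_\zeta P+E-\mathcal R_c .
\end{equation}
Set $\|\nu\|=\int(\e^2+|x|^2)|\nu|$. Test \eqref{nu} with $1$ and $x$. As $\nu$ annihilates affine functions, and $|m_c-m(\zeta)-\nabla m(\zeta)\cdot x|\le C|x|^2$ and $|m_c-m(\zeta)|\le C|x|$, we find
\begin{equation}\label{par}
|\beta|+|\zeta'-\e^2F^\e|\le C\|\nu\|+C\theta+\Oi .
\end{equation}
By \eqref{Pprop}, $\|P\|+\|\nabla_\zeta P\|\le C\e$. Therefore
\[
\nu'=B(\mu+P,\nu)-\nu+S,\qquad\|S\|\le(C_0r+C\e)\|\nu\|+C\theta+\Oi,
\]
and $S$ annihilates affine functions.

After a fast time $\tau_1=C+C\log(1+\sigma/\e^2)$, we have $v\le3d\e^2$ and $\theta_0e^{-c\tau}\le\e^2$, so $|\zeta'|\le C\e^2$. Consider
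\[
X_1=\sup_{|D^2\varphi|\le1}\int\varphi\,\nu,\qquad X_2=\e^2\int|\nu|,\qquad X_3=\int|x|^2|\nu| .
\]
For $p=\mu$ or $p=P$, one has $\int\varphi\,B(p,\nu)=\int\Phi\,\nu$, where $\Phi(z_1)=\int(\Gamma_\e*\varphi)(\frac{z_1+z_2}2)\,p(dz_2)$. This function satisfies $|D^2\Phi|\le\frac14\sup|D^2\varphi|$ and $|D^2\Phi|\le C_d\,\e^{-2}\sup|\varphi|$. Since $p$ has mean $\zeta$ and variance at most $3d\e^2$, we also have $\int|x|^2B(p,|\nu|)\le X_3/4+C_dX_2$. Thus, for $\tau\ge\tau_1$, with a constant $C_d\ge1$ depending only on $d$,
\begin{align*}
X_1'&\le-\tfrac12X_1+\|S\|,\\
X_2'&\le-X_2+C_dX_1+\|S\|,\\
X_3'&\le-\tfrac12X_3+C_dX_2+\|S\|+C\e\|\nu\| .
\end{align*}
The last term comes from the motion of $\zeta$ in the weight. Let $A=4C_d$ and $X=A^2X_1+AX_2+X_3\ge\|\nu\|$. If $3A^2C_0r\le\frac1{16}$, then $X'\le-X/8+C\theta+\Oi$. Hence
\[
\|\nu\|\le C\e^2e^{-c(\tau-\tau_1)}+\Oi\qquad\text{for }\tau\ge\tau_1 .
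\]
As $\tau_1=O(\log\frac1\e)$, this and \eqref{par} give \eqref{slave}. They also give $\int_{\tau\ge\tau_1}|\zeta'-\e^2F^\e|\,d\tau\le C\e^2$. By \eqref{v}, the integral over $\tau\le\tau_1$ is at most $C(\sigma+\e^2\tau_1)\le C(\sigma+\e^2)$.
\end{proof}

\subsection{From total variation to pointwise estimates}
\begin{lem}[Births]\label{births}
For every $t_3>0$ there is $r_1>0$ such that, for every $\alpha$,
\begin{equation}\label{Bn}
\p^\alpha\big(\B_\e n-B(P,P)\big)=\Oi\,G
\end{equation}
uniformly for $t\in[t_3,t']$ and $|x|\le r_1$.
\end{lem}
\begin{proof}
Let $e_\xi(z)=\exp\big((\xi\cdot x-|\xi|^2/2)/\e^2\big)$ and $I_\xi=\int e_\xi|\nu|$. Then $e_\xi G=G_\e(x-\xi)$, and
\[
\int e_\xi(z)\,\Gamma_\e\Big(z-\frac{z_1+z_2}2\Big)dz=e_{\xi/2}(z_1)\,e_{\xi/2}(z_2).
\]
Since $\mu+P=2P+\nu$, it follows that $\int e_\xi\,B(\mu+P,|\nu|)\le(C+I_{\xi/2})I_{\xi/2}$.

Put $t_2=t_3/2$ and $\xi=(t-t_2)\omega$, with $|\omega|\le\omega_0$. On $[t_2,t']$, $\theta$ is exponentially small and $\dot\zeta$ is bounded. If $\omega_0$ is small, then $|\xi|\le r$, and on $\Omega$ we have
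\[
\p_\tau e_\xi=\big(\omega\cdot(x-\xi)-\xi\cdot\dot\zeta\big)e_\xi\le\tfrac14e_\xi,\qquad\theta\,e_\xi=\Oi .
\]
Outside $\Omega$ we have $\nu=-P$, so $I^\Omega_\xi:=\int_\Omega e_\xi|\nu|$ differs from $I_\xi$ by $\Oi$. Using \eqref{nu}, \eqref{par}, \eqref{slave} and $b\ge\frac34$, we get
\[
(I^\Omega_\xi)'\le-\tfrac12I_\xi^\Omega+(C+I_{\xi/2})I_{\xi/2}+\Oi .
\]
At time $t_2$ the weight equals $1$. Hence $J(\omega)=\sup_{t_2\le t\le t'}I_{(t-t_2)\omega}(t)$ satisfies
\[
J(\omega)\le C\,J(\omega/2)\big(1+J(\omega/2)\big)+\Oi,
\]
uniformly in $\omega$. For $|\omega|\le\e^2$ the weight is bounded on $\Omega$, so $J(\omega)=\Oi$. At most $2\log_2\frac1\e+1$ doublings reach any $|\omega|\le\omega_0$, and together they cost a fixed power of $\e$. Thus $I_\xi=\Oi$ for $t\ge t_3$ and $|\xi|\le\omega_0t_3/2$.

Finally, with $\bar x=(z_1+z_2)/2-\zeta$,
\[
e^{-|x-\bar x|^2/\e^2}=e^{-|x|^2/2\e^2}\,e_{x/2}(z_1)\,e_{x/2}(z_2)\,e^{-|\bar x-x/2|^2/\e^2}.
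\]
The last factor absorbs the polynomials produced by differentiating $\Gamma_\e$. Hence
\[
|\p^\alpha B(\mu+P,\nu)|\le C\e^{-2|\alpha|}\,G\,(C+I_{x/2})I_{x/2}.
\]
The remaining term $\p^\alpha(\B_\e n-\B_\e\mu)$ is $O(e^{-c/\e^2})$, which is $\Oi G$ for small $|x|$.
\end{proof}

\begin{lem}[Densities]\label{dens}
Fix $h,c_0>0$. Suppose that on $[t-h,t]$, at a point $z$, we have $|x|\le R_1$, $M(\zeta,x)\ge2c_0$, \eqref{slave} and \eqref{Bn}, and that $n(\Omega^c)=\Oi$. Suppose also that $|\p^\alpha n^b|\le C_\alpha e^{c_0h/2\e^2}G$ at $(t-h,z)$, for all $\alpha$. Then $\p^\alpha(n^b-P)=\Oi G$ at $(t,z)$, for all $\alpha$.
\end{lem}
\begin{proof}
The difference $\Delta=f^b-\varrho P$ solves
\[
\Delta'+m\Delta=\rho\,\B_\e n-\varrho\big[B(P,P)+\mathcal R+(\varrho'/\varrho-\Lambda^\e)P+(\zeta'-\e^2F^\e)\cdot\nabla_\zeta P\big].
\]
The right side and its derivatives in $z$ are $\Oi\varrho G$. Moreover,
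\begin{equation}\label{rate}
(\log\varrho G)'+m=\Lambda^\e+x\cdot F^\e+m+\Oi=M(\zeta,x)+O(\e^2)\ge c_0 .
\end{equation}
Apply Duhamel's formula on $[t-h,t]$ and differentiate it in $z$. Derivatives of $e^{-(t-s)m/\e^2}$ only cost powers of $\e$. We obtain $|\p^\alpha\Delta(t)|\le\big(\Oi+\e^{-C}e^{-c_0h/2\e^2}\big)\varrho G$.
\end{proof}

\begin{cor}\label{win}
Suppose in addition that each $\p^\alpha n^b$ is bounded by a power of $\e^{-1}$ on $[0,t']\times\Omega$. Then the solutions have a Gaussian expansion on $[t_1/2,t']\times B_{r_0}$ for some $r_0>0$.
\end{cor}
\begin{proof}
Take $t_3=t_1/4$ and $c_0=\frac14$. If $|z-\zeta(t)|\le r_0$, then $|z-\zeta|\le r_0+Ch$ on $[t-h,t]$. Choose $h\le t_1/4$, then $r_0$, so small that $r_0+Ch\le\min(r_1,R_1)$, that $M\ge\frac12$ on this range, and that $(r_0+Ch)^2<h/4$. Lemma~\ref{dens} applies. Hence $n^b/P-1$ and all its derivatives are $\Oi$.
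\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s:t1}
By Sard's theorem, $m$ has a regular value $\ell\in(m(z_0),1)$. Let $\eta=\min(1-\ell,\frac12)$, so that \eqref{H} is automatic when $m(z_c)\le\ell$. Fix $r$ as in Proposition~\ref{core}. Take $t_1\le t_0$ so small that Lemma~\ref{mom}, with $z_c=z_0$, gives $m(\zeta)<\ell$ on $[0,t_1]$.

We then apply the previous sections on the intervals $[jt_1/2,jt_1/2+t_1]$, $j\ge1$, with $z_c=\zeta(jt_1/2)$. The estimates on the preceding interval give $\sigma=O(\e^2)$. They also give $\dot\zeta=-\nabla m(\zeta)+O(\e^2)$ for $t\ge t_1/2$. Since $|\nabla m|$ is bounded below on $\{m=\ell\}$, the curve $\zeta$ cannot reach this level. So the induction continues for all $j$, with the same constants.

For $t\ge t_1/2$ we have $\varrho'/\varrho\ge\eta/2$. Since $m\ge0$, Duhamel's formula from time $t_1/2$ and Lemma~\ref{harn} bound each $\p^\alpha n^b$ by a power of $\e^{-1}$ on $[0,\infty)\times\Omega$. Corollary~\ref{win} gives the expansion. The argument is uniform for $z_0$ in a compact subset of $\{m<1\}$. It also applies if the hypothesis is made at a bounded positive time instead of time $0$.

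The estimate on $\zeta-\zs$ follows from Proposition~\ref{core} and Gronwall's lemma. If $\zs$ converges to a nondegenerate local minimum, the gradient flow is a contraction near that point, and the constant does not depend on $T$.

Now let $m(z_0)>1$ and $f^0=(1-\e)\delta_{z_0}+\e\delta_{z_{\rm opt}}$, where $m(z_{\rm opt})=0$. If $n$ follows $\zs$ on $(0,T)$, Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf\int_s^t\av m\ge\int_s^tm(\zs),\qquad0\le s\le t\le T .
\end{equation}
For small $t>0$, \eqref{surv} then gives $n(t,\{z_{\rm opt}\})\ge\e\,e^{ct/\e^2}>1$, which is absurd.\qed

\section{Large deviations: proof of Theorems \ref{t2} and \ref{t3}}
In this section $x=z-\zs(t)$, until Subsection~\ref{ss:t3}.

\subsection{The function $u$}
By \eqref{Q}, $\T g=g$. Hence $u_k$ decreases, and in the limit
\begin{equation}\label{sub}
u\le g,\qquad u(t,z)\le\int_s^ta(s',z)\,ds'+\Big|z-\frac{z_1+z_2}2\Big|^2+u(s,z_1)+u(s,z_2).
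\end{equation}
In particular, if $u(t,\cdot)$ is negative somewhere, it is negative at some $z\ne\zs(t)$. So $T_\ast\le T^\ast$.

For $\vartheta\in[0,1]$ we have $\T(\vartheta g)\ge\vartheta g$. By induction on $k$, if $\vartheta(t)\in[0,1]$ is smooth and $\p_t(\vartheta g)\le a$ on $[0,T]$, then $u\ge\vartheta g$ there. We use this three times.
\begin{itemize}
\item Since $a\ge1-C|x|$, the choice $\vartheta=1-C't$ with $C'$ large gives $T_\ast>0$.
\item Under \eqref{Mpos}, the choice $\vartheta=1$ and \eqref{aM} give $u=g$ and $T_\ast=\infty$.
\item Let $\nabla m(z_0)=0$, and let $T_0$ be the right side of \eqref{jump}. Then $a\ge-g/T_0$, and $\vartheta=1-t/T_0$ gives $T_\ast\ge T_0$. For $t>T_0$, the bound $u\le g+ta$ is negative somewhere, so $T^\ast\le T_0$. This proves (3).
\end{itemize}

\subsection{Lower bound on the population}
Suppose that $n$ follows $\zs$ on $(0,T)$. Along the corresponding sequence, define for $0<t<T$
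\[
\ou(t,z)=\limsup_{\e\to0,\ (t',z')\to(t,z)}-\e^2\log n^b(t',z').
\]
As $n^b$ has mass at most $1$, we have $\ou\ge0$. We claim that $\ou\le u$.

By \eqref{surv} and \eqref{fatou}, $\ou(t,z)\le\ou(s,z)+\int_s^ta$ for $0<s\le t$. Since $\rho'\le\rho$, for bounded $z$ we have
\[
n^b(t,z)\ge c\inf_{t-\e^2\le s\le t}\B_\e n(s,z).
\]
Restricting the parents to small balls gives $\ou(t,\cdot)\le\T\ou(t,\cdot)$.

Next, apply \eqref{surv} from a time of convergence in $(t-2h,t-h)$. Any fixed ball around $\zs(t)$ then has mass at least $\frac12e^{-Ch/\e^2}$ at all times near $t$, if $h$ is small. Taking both parents in such a ball gives $\ou\le|x|^2$. Now $\T(|x|^2/2\lambda)=|x|^2/(1+\lambda)$, and iterating $\lambda\mapsto(1+\lambda)/2$ gives $\ou\le g$.

The number $u_k(t,z)$ is the infimum of a continuous function of finitely many times and traits. For $t>0$, these times may therefore be taken positive. Applying the above inequalities at each node of the pedigree gives $\ou\le u_k$. So $0\le\ou\le u$ on $(0,T)$, and $T\le T^\ast$.

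Under \eqref{CT}, $\ou$ is bounded below by a positive constant on each set $\{|x|\ge r\}$. Since $u(0,\cdot)=g(0,\cdot)$, we get $T\le T_\ast$. This proves (2).

\subsection{Upper bound on the population}
Assume \eqref{G} and let $T<T_\ast$. Choose $r_\ast$ such that $m$ varies by less than $\frac12$ on balls of radius $2r_\ast$ centred in $\K$. Choose $\gamma>0$ such that $u\ge2\gamma$ for $t\le T$ and $|x|\ge r_\ast/2$. Let $T_\e$ be the supremum of the times $t\le T$ such that $n(|x|\ge r_\ast)\le e^{-\gamma/\e^2}$ on $[0,t]$. We work along a sequence with $T_\e\to T_\infty$.

\emph{Step 1: concentration up to $T_\e$.} Hypothesis \eqref{H}, with $\eta=\frac12$, holds on every short subinterval of $[0,T_\e]$ when $z_c$ is the value of $\zs$ at its origin. Apply Lemma~\ref{mom} and Proposition~\ref{core} on successive intervals, together with Gronwall's lemma. Uniformly on $[0,T_\e]$,
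\begin{equation}\label{lln}
\zeta-\zs\to0,\qquad v\to0,\qquad n(\Omega)\to1,\qquad\e^2\log\rho(t)-\int_0^t(1-m(\zs))\to0 .
\end{equation}
Now take $r$ arbitrarily small in Lemma~\ref{mom}, on the interval $[(t-t_1)_+,t]$. In \eqref{theta}, either $\tau=t_1/\e^2$, or $\theta_0$ is exponentially small by \eqref{G}. So exponential concentration holds up to $T_\e$.

\emph{Step 2: tightness.} A child with $|z|>R$ has a parent beyond $R$, or two parents beyond $R-2L$, or $|\Xi|>L$. Let $\Theta_R=f(|z|>R)/\varrho$. Since $\varrho'/\varrho\ge-C$, $\rho\le2\varrho$ and $m\to\infty$, for large $R$ we have
\[
\Theta_R'\le-\Theta_R+2\Theta_{R-2L}^2+Ce^{-L^2/2\e^2}.
\]
Start from Step 1, take $L$ large, and iterate finitely many times, using \eqref{G} at time $0$. For every $A$ we find $R$ such that $\sup_{t\le T_\e}n(|z|>R)\le e^{-A/\e^2}$.

\emph{Step 3: the limit inequality.} For $t\le T_\infty$ let
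\[
\ul(t,z)=\sup_{\delta>0}\ \liminf_{\e\to0}\ \inf_{t'\le T_\e,\ |t'-t|<\delta}-\e^2\log n(t',B(z,\delta)).
\]
This function is nonnegative and lower semicontinuous. By Steps 1 and 2, it is positive for $x\ne0$ and has compact sublevel sets.

Write Duhamel's formula from a time $s_0$, with $s_0=0$ or $0<s_0<t$. By \eqref{lln}, the factor $e^{-(t-s)m/\e^2}\rho(s)/\rho(t)$ equals $\exp(-(\int_s^ta+o(1))/\e^2)$. Discard distant parents by Step 2, and cover the remaining compact set of birth times and parents by finitely many small balls. We find that one of two alternatives holds:
\begin{align}
\ul(t,z)&\ge\ul(s_0,z)+\int_{s_0}^ta(s',z)\,ds',\quad\text{with $g(0,z)$ in place of $\ul(s_0,z)$ if $s_0=0$};\label{A1}\\
\ul(t,z)&\ge\int_s^ta(s',z)\,ds'+\Big|z-\frac{z_1+z_2}2\Big|^2+\ul(s,z_1)+\ul(s,z_2)\label{A2}
\end{align}
for some $s\in[s_0,t]$ and some $z_1,z_2$.

\emph{Step 4: $\ul\ge\min(g,c)$ for some $c>0$.} Take $h$ so small that $h\sup|\dot\zs|\le\frac12$, and that $a(s,z)\ge\frac12$ whenever $|z-\zs(t)|\le h$ and $|s-t|\le h$. Take $c\le h/2$ so small that $|x|\le h$ on $\mathcal N=\{\ul<c\}$. For $|\xi|\le h$ let
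\[
H(\xi)=\sup_{\mathcal N}\big(\xi\cdot x-\tfrac12|\xi|^2-\ul\big)_+ .
\]
At a point of $\mathcal N$, use Step 3 with $s_0=(t-h)_+$. Note that
\[
\xi\cdot x\le\xi\cdot(z-\zs(s))+\int_s^ta\qquad\text{for }s\in[s_0,t].
\]
Alternative \eqref{A1} can only occur if $s_0=0$, and then the bracket in $H$ is nonpositive. In alternative \eqref{A2}, both parents lie in $\mathcal N$. With $w=z-(z_1+z_2)/2$, the inequality $\xi\cdot w\le|w|^2+|\xi|^2/4$ then bounds the bracket by $2H(\xi/2)$. Hence $H(\xi)\le2H(\xi/2)$.

Since $\ul$ is bounded below by a positive constant on each set $\{|x|\ge r\}$, we have $H(\xi)=o(|\xi|)$ as $\xi\to0$. So $H=0$. Taking $\xi=x$ gives $\ul\ge g$ on $\mathcal N$.

\emph{Step 5: $\ul\ge u$.} Suppose that $\ul<u$ at some point, and use Step 3 with $s_0=0$. Alternative \eqref{A1} is excluded, since $u\le u_1\le g(0,z)+\int_0^ta$. By \eqref{A2} and \eqref{sub}, $\ul<u$ at one of the parents.

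Repeating this, we obtain an infinite line of ancestors $(t_j,z_j)$, with $t_j\downarrow\bar t$, mates $z_j'$, and $w_j=z_j-(z_{j+1}+z'_{j+1})/2$. Since $a\ge-C$, summing \eqref{A2} shows that $\ul(t_j,z_j)$ is bounded and that
\[
\sum_j\big(|w_j|^2+\ul(t_{j+1},z_{j+1}')\big)<\infty .
\]
So $z_j$ is bounded, $w_j\to0$ and $z'_j\to\zs(\bar t)$. The bounded sequence $x_j=z_j-\zs(t_j)$ thus satisfies $x_{j+1}=2x_j+o(1)$, which forces $x_j\to0$. But $\ul<g$ at $(t_j,z_j)$, so Step 4 gives $|x_j|^2>2c$. This is a contradiction.

\emph{Conclusion.} If $T_\e<T$, continuity in total variation gives $n(T_\e,|x|\ge r_\ast/2)\ge e^{-\gamma/\e^2}$. This is incompatible with $\ul\ge2\gamma$ and Step 2. Hence $T_\e=T$ for small $\e$, and \eqref{CT} holds. Corollary~\ref{win} and Lemma~\ref{harn} give the expansion. By Lemma~\ref{harn}, the lower half-relaxed limit of $-\e^2\log n^b$ is at least $\ul\ge u$, while the upper one is $\ou\le u$. This is locally uniform convergence, and Theorem~\ref{t2} is proved.\qed

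\subsection{Proof of Theorem \ref{t3}}\label{ss:t3}
Assume \eqref{Mpos}, so that $u=g$ and $T_\ast=\infty$. Let $z^s=\lim\zs$. Letting $t\to\infty$ in \eqref{Mpos} gives $m(z^s)<1$. So Theorem~\ref{t1} applies from some time on. It follows that $\zeta-\zs\to0$ uniformly on $[0,\infty)$, and that exponential concentration and Step 2 hold uniformly in time. Define
\[
\ul_\infty(z)=\sup_{\delta>0}\ \liminf_{\e\to0}\ \inf_{t\ge1/\delta}-\e^2\log n(t,B(z,\delta)).
\]
At large times $\varrho'\ge c\varrho$, so the individuals of age greater than $L$ have relative mass $O(e^{-cL/\e^2})$. As in Step 3, letting $L\to\infty$ gives $\ul_\infty\ge\T\ul_\infty$. The argument of Step 4 now applies to any compact set $\mathcal N=\{\ul_\infty\le A\}$ and to all $\xi$, since no time lag is involved. It gives $\ul_\infty\ge|z-z^s|^2/2$. The upper bound with rate $g$ thus holds uniformly in $t\in[0,\infty)$.

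We return to the notation $x=z-\zeta$ and let $z$ range over a bounded set. By this upper bound and \eqref{Q}, $|\p^\alpha\B_\e n|\le e^{o(1)/\e^2}G$ uniformly in time. Moreover, for fixed $\delta>0$, the pairs of parents with $\max_i|x_i-x/2|\ge\delta$ contribute only $\Oi G$. By \eqref{Mpos}, the computation \eqref{rate}, and \eqref{lln} for the initial layer,
\[
e^{-(t-s)m/\e^2}\,\frac{(\rho G)(s)}{(\rho G)(t)}\le e^{(o(1)-c(t-s))/\e^2},\qquad0\le s\le t .
\]
Together with \eqref{duh} and \eqref{G}, this gives, on every ball $D$,
\begin{equation}\label{apri}
|\p^\alpha n^b|\le e^{o(1)/\e^2}G,\qquad\int_D\frac{n-n^b}G\le e^{(o(1)-ct)/\e^2}.
\end{equation}

Build $P$ with $R_1$ as large as needed, for $\zeta$ near the closure of the trajectory $\zs$. Suppose that $n^b-P=\Oi G$ for $|x|\le r$ and $t\ge t'>0$. By Theorems~\ref{t1} and \ref{t2}, this holds for any $t'>0$ if $r$ is small. For $|x|\le3r/2$, only parents with $|x_i|\le r$ matter, both in $\B_\e n$ and in $B(P,P)$. For measures $\nu_1,\nu_2$ supported there, \eqref{Q} gives
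\[
|\p^\alpha B(\nu_1,\nu_2)|\le\e^{-C}\,G\int\frac{|\nu_1|}G\int\frac{|\nu_2|}G .
\]
With the second bound in \eqref{apri}, we obtain \eqref{Bn} for $|x|\le3r/2$ and $t\ge t'$. Lemma~\ref{dens}, with the first bound in \eqref{apri} and $h$ arbitrarily small, gives $\p^\alpha(n^b-P)=\Oi G$ for $|x|\le4r/3$ and $t\ge t'+h$. Finitely many such steps reach any $r_0$ before time $t_0$.

Conversely, suppose that $M(\zs(t),z-\zs(t))<0$ with $t<T_\ast$. By \eqref{aM}, $u_1(t+h,z)<g(t+h,z)$ for small $h>0$. By Theorem~\ref{t2}, $\e^2U_\e$ converges to $u-g<0$ at the corresponding point.\qed

\section{Convex mortality: proof of Theorem \ref{t4}}\label{s:t4}
Let $Z,Z'$ be independent with law $n(t)$, mean $\bar z$ and variance $\bar v$, and let $Y=(Z+Z')/2$. The Jensen gap $D=\av m-\Ex\,m(Y)$ is at least $\kappa\bar v/4$. We have
\begin{equation}\label{ly}
\e^2\frac d{dt}\av m=-\operatorname{Var}m(Z)-D+\Ex\big[m(Y+\Xi)-m(Y)\big].
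\end{equation}
The last term is at most $Kd\e^2/4$. This bound propagates the finiteness of $\av m$, and \eqref{ly} then follows from \eqref{duh} by Fubini's theorem. On $[0,t_0]$, $\av m$ and $\bar z$ are therefore bounded, and
\begin{equation}\label{diss}
\int_0^{t_0}\big(\operatorname{Var}m(Z)+\bar v\big)\,dt\le C\e^2 .
\end{equation}
In the rest of the proof, $o_1$ denotes any function tending to $0$ in $L^1(0,t_0)$. Since $D^2m$ is bounded and continuous, the last term of \eqref{ly} equals $\e^2(\Delta m(\bar z)/4+o_1)$.

We now bound the covariance from below. The function $\phi(t,k)=\Ex\,e^{ik\cdot Z/\e}$ satisfies
\[
\big|\phi'(k)+\phi(k)-e^{-|k|^2/4}\phi(k/2)^2\big|\le\big(\operatorname{Var}m(Z)\big)^{1/2}.
\]
Starting from $|\phi|\le1$, induction on $j$ gives $|\phi(k)|\le e^{-(1-2^{-j})|k|^2/2}+o_1$, with an error independent of $k$.

Let $\mathcal A$ be the event that $Z$ and $Z'$ both lie within $\sqrt\e$ of $\bar z$. Then $\mathbb P(\mathcal A^c)\le2\bar v/\e=o_1$. The matrix $S=\frac1{2\e^2}\Ex[(Z-Z')\otimes(Z-Z')1_{\mathcal A}]$ satisfies
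\[
k\cdot Sk\ge\Ex\Big[\Big(1-\cos\frac{k\cdot(Z-Z')}\e\Big)1_{\mathcal A}\Big]\ge1-|\phi(k)|^2-o_1 .
\]
Taking $|k|$ small and $j$ large gives $S\ge(1-o_1)I$. Taylor's formula on $\mathcal A$, and the nonnegativity of the integrands outside it, give
\[
D\ge\tfrac{\e^2}4D^2m(\bar z):S-C\sqrt\e\,\bar v,\qquad\operatorname{Var}m(Z)\ge\e^2\,\nabla m(\bar z)\cdot S\nabla m(\bar z)-C\sqrt\e\,\bar v .
\]
The terms in $\Delta m$ cancel in \eqref{ly}. Since $|\nabla m|^2\ge2\kappa m$ and $\av m-m(\bar z)\le K\bar v/2$, we are left with
\begin{equation}\label{desc}
\frac d{dt}\av m\le-|\nabla m(\bar z)|^2+o_1\le-2\kappa\av m+o_1 .
\end{equation}

If $t_0>\log_+(E_0)/2\kappa$, it follows that $\av m\le\ell<1$ on some fixed interval $[t',t'']\subset(0,t_0)$. By \eqref{diss}, this interval contains a time at which $\bar v=O(\e^2)$, and there $m(\bar z)\le\ell$. Theorem~\ref{t1} applies from that time on.

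Finally, suppose that $f^0$ is fixed and its support contains the minimizer. Let $h,\eta>0$. If $\av m>1+\eta$ on $[0,h]$, then \eqref{surv} gives
\[
n(h,\{m\le\eta/2\})\ge e^{\eta h/2\e^2}f^0(\{m\le\eta/2\})>1
\]
for small $\e$, which is impossible. So \eqref{desc} gives $\av m(t)\le(1+\eta)e^{-2\kappa(t-h)}+o(1)$ for $t\ge h$. If $h$ and $\eta$ are small, this is less than a constant $\ell<1$ on $[t_0/2,t_0]$. We conclude as before.\qed

\section{Discussion}\label{s:disc}
\textbf{The jump.} Failure of \eqref{Mpos} makes the tail heavier than Gaussian, but does not by itself move the population. A population starting at a local minimum $z_0$ with data satisfying \eqref{G} is forced to leave at the time \eqref{jump}. This time depends only on the traits whose mortality is below $m(z_0)-1$. In particular it does not depend on the height of the barrier between the wells, which agrees with the simulations of \cite{Pat}. More generally, $T^\ast<\infty$ whenever $\lim m(\zs(t))>1$, because $u_1(t,z_{\rm opt})\to-\infty$.

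\textbf{Comparison of the hypotheses.} Our expansions hold for $t\ge t_0$ and on bounded sets of traits. The norm of \cite{Pat} is global in $z$, and that estimate relies on prepared data and on growth conditions that we do not make. We take $m$ of class $C^\infty$, where \cite{Pat} uses $C^5$, and we take $m$ coercive, which \cite{GHM} does not require. We also note that $\Lambda_1=-\Delta m/2$ corresponds to a term $m''/2$ in the equation for $p^\ast$, where the 2020 preprint version of \cite{Pat} has $m''$.

\textbf{What remains open.} We do not treat the borderline $m(z_0)=1$ in Theorem~\ref{t1}. When $z_0$ is not a critical point, $T_\ast$ is the exact end of exponential concentration, but we do not decide whether $n_\e$ still follows $\zs$ on $(T_\ast,T^\ast)$ if this interval is nonempty. Nor do we determine, for general $m$, where the population lands after the jump. We expect this to depend on the global dynamics of the equation with $\e=0$.

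\begin{thebibliography}{99}
\bibitem{BP} G. Barles and B. Perthame, Exit time problems in optimal control and vanishing viscosity method, \emph{SIAM J. Control Optim.} 26 (1988), 1133--1148.
\bibitem{BEV} N. H. Barton, A. M. Etheridge and A. V\'eber, The infinitesimal model: definition, derivation, and implications, \emph{Theor. Popul. Biol.} 118 (2017), 50--73.
\bibitem{CGP} V. Calvez, J. Garnier and F. Patout, Asymptotic analysis of a quantitative genetics model with nonlinear integral operator, \emph{J. \'Ec. polytech. Math.} 6 (2019), 537--579.
\bibitem{CLP} V. Calvez, T. Lepoutre and D. Poyato, Ergodicity of the Fisher infinitesimal model with quadratic selection, arXiv:2107.00383.
\bibitem{CPS} V. Calvez, D. Poyato and F. Santambrogio, Uniform contractivity of the Fisher infinitesimal model with strongly convex selection, arXiv:2302.12063.
\bibitem{Fisher} R. A. Fisher, The correlation between relatives on the supposition of Mendelian inheritance, \emph{Trans. Roy. Soc. Edinburgh} 52 (1918), 399--433.
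\bibitem{FT} A. Frouvelle and C. Taing, On the Fisher infinitesimal model without variability, arXiv:2307.12735.
\bibitem{Gar} J. Garnier, O. Cotto, T. Bourgeron, E. Bouin, T. Lepoutre, O. Ronce and V. Calvez, Adaptation to a changing environment: what me Normal?, arXiv:2206.13248.
\bibitem{GHM} J. Guerand, M. Hillairet and S. Mirrahimi, A moment-based approach for the analysis of the infinitesimal model in the regime of small variance, \emph{Kinet. Relat. Models} (2025), arXiv:2309.09567.
\bibitem{HM} M. Hillairet and S. Mirrahimi, Analysis of the steady solutions of the Fisher's infinitesimal model; a Hilbertian approach, arXiv:2603.01983.
\bibitem{KMP} K. A. Khudiakova, J. Maas and F. Pedrotti, $L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model, arXiv:2402.04151.
\bibitem{Pat} F. Patout, The Cauchy problem for the infinitesimal model in the regime of small variance, \emph{Anal. PDE} 16 (2023), 1289--1350, arXiv:2001.04682.
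\bibitem{Raoul} G. Raoul, Macroscopic limit from a structured population model to the Kirkpatrick--Barton model, arXiv:1706.04094.
\bibitem{Zol} V. M. Zolotarev, Metric distances in spaces of random variables and their distributions, \emph{Math. USSR-Sb.} 30 (1976), 373--401.
\end{thebibliography}

\end{document}
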